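# The joint law of the minimum, terminal value and maximum, and extremal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$, $X$ and $S$ be the minimum, the terminal value and the maximum of a convergent continuous local martingale started at $0$. We determine all possible laws of $(I,X,S)$. A candidate law defines two exit functions, a minimal surface $f_*$ and a maximal surface $g_*$. We show that the law occurs if and only if the exit functions are monotone, the extremes have a joint density on the event $I<X<S$, and
$$f_*\le g_* .$$
Every such law is embedded in Brownian motion by an explicit randomised stopping time. We also characterise the joint law of the triple and the order in which the two extremes are reached. This settles the continuous version of a problem that Duembgen and Rogers solved for simple random walk. The form of the criterion is modelled on Peskir's extremal surfaces [*Ann. Appl. Probab.* **24** (2014) 2340–2370] in optimal stopping.

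## 1. Introduction

Suppose that a fair price moves continuously from $0$, and that only three numbers are recorded: the lowest value, the closing value and the highest value. Someone proposes a probability law $m$ for this record, and you wish to know whether any martingale produces it. After a time change, the question is whether a Brownian motion $B$, with running minimum $I$ and running maximum $S$, has a stopping time $\tau$ such that
$$(I_\tau,B_\tau,S_\tau)\sim m. \tag{1.1}$$
The same question arises when prices of double-barrier options are tested against continuous martingale models.

With one extreme left out, the answer is classical. The laws of the maximum and of the terminal value were compared in [3], [2] and [7]. Rogers [12] characterised their joint law, which for convergent continuous local martingales is subject only to
$$\mathsf E[S_\tau-B_\tau;\,S_\tau\in ds]\le \mathsf P(S_\tau>s)\,ds. \tag{1.2}$$
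For the triple, Cox and Obłój [4] found sharp bounds on the probabilities of double-barrier events when the terminal law is given. The closest work is that of Duembgen and Rogers [6]. They added a fourth coordinate, the *signature*, which tells which extreme was visited last. Their aim was to characterise the resulting law for continuous martingales, and they did so for simple symmetric random walk. To our knowledge the continuous problem has remained open, with or without the signature. Rost's theorem [13] gives an abstract criterion for embedding in a transient Markov process, but it exhibits no stopping rule. We return to it in Remark 4.

In this paper we solve (1.1) by a method that resembles the one Peskir [9] developed for optimal stopping of the range, extending his maximality principle [8] (see [10] for a recent study of the range of Walsh's spider). One freezes $(I,S)=(i,s)$ and treats excursions from the maximum and from the minimum separately. This gives one first-order equation in $s$ and another in $i$. The equations are singular, and the relevant solution is reached as a monotone limit. A minimal and a maximal surface emerge, and stopping takes place only where the first lies below the second.

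In [9] the cost is given and the surfaces determine the law. Here the law is given. We compute from $m$ the rates $u(i,s)$ and $v(i,s)$ at which a stopped path would have to create new maxima and new minima. The minimal surface $f_*$ tells how far down the mass of $m$ can be supplied by excursions from the maximum. The maximal surface $g_*$ tells how far up it can be supplied by excursions from the minimum. Apart from a monotonicity condition and an absolute continuity condition, (1.1) is solvable exactly when
$$f_*(i,s)\le g_*(i,s)\quad\text{for almost all }(i,s) \tag{1.3}$$
(Theorem 1). Each surface between the two yields an explicit embedding, and no regularity is assumed of $m$. Unlike (1.2), condition (1.3) cannot be expressed through conditional means (Example 2).

The signature and the use of exit probabilities are taken from [6], and inequalities (2.8) below are the continuous counterparts of the conditions found there. Randomised stopping along excursions from the maximum goes back to [12]. The new parts are the criterion for the triple and the construction in continuous time. That construction has to deal with singular laws and with infinitely many passages between the extremes near time zero. Martingales with jumps are not treated.

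## 2. Exit probabilities and fluxes

In this section we express the rates $u$ and $v$ in terms of $m$ and derive necessary conditions. Their sufficiency is proved in the next section.

Let $B$ be a standard Brownian motion started at $0$, relative to a filtration that satisfies the usual conditions and may be larger than the natural one. Put $H_y=\inf\{t\ge0\mid B_t=y\}$. For $t>0$ set $\sigma_t=+$ if the last time in $[0,t]$ at which $B=S$ is later than the last time at which $B=I$, and set $\sigma_t=-$ otherwise. By the Dambis–Dubins–Schwarz theorem, convergent continuous local martingales started at $0$ give the same laws as $B$ stopped at finite stopping times.

On $\{\tau=0\}$ the triple equals $(0,0,0)$, and elsewhere $I_\tau<0<S_\tau$. An atom at the origin can be removed by conditioning and restored by tossing a coin at time $0$. We therefore let $m$ be a probability measure on
$$E=\{(i,x,s)\mid i<0<s,\ i\le x\le s\},$$
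and call it *attainable* if (1.1) holds for some finite $\tau$. A *signing* of $m$ is a decomposition $m=m^++m^-$ into nonnegative measures with $m^+(x=i)=m^-(x=s)=0$. The signing is attainable if, for some finite $\tau$, the measure $m^\pm$ is the law of the triple on $\{\sigma_\tau=\pm\}$. The reflection $(i,x,s)\mapsto(-s,-x,-i)$ exchanges the two extremes, so we prove only one of each pair of symmetric statements.

For $i<0<s$ let $W(i,s)=\{(i',x,s')\in E\mid i'>i,\ s'<s\}$, and define the *exit functions*
$$p(i,s)=\frac{-i-\int_{W(i,s)}(x-i)\,dm}{s-i},\qquad q(i,s)=\frac{s-\int_{W(i,s)}(s-x)\,dm}{s-i}. \tag{2.1}$$
They satisfy
$$p+q=1-m(W(i,s)),\qquad p\le\frac{-i}{s-i},\qquad q\le\frac{s}{s-i}. \tag{2.2}$$
Our first condition is

**(M)** $i\mapsto p(i,s)$ is nonincreasing for each $s$, and $s\mapsto q(i,s)$ is nondecreasing for each $i$.

Below, $\int_x$ means that the variable $x$ has been integrated out.

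**Lemma 1.** *Assume (M). Then there are finite kernels $\alpha$ and $\beta$ such that*
$$\int_x(x-i)\,m(di,dx,ds)=di\,\alpha_i(ds),\qquad \int_x(s-x)\,m(di,dx,ds)=ds\,\beta_s(di). \tag{2.3}$$
*Define the fluxes*
$$u(i,s)=\frac{q(i,s)-\alpha_i((0,s))}{s-i},\qquad v(i,s)=\frac{p(i,s)-\beta_s((i,0))}{s-i}. \tag{2.4}$$
*Then for all $i<0<s$,*
$$p(i,s)=\int_i^0u(i',s)\,di',\qquad q(i,s)=\int_0^sv(i,s')\,ds'. \tag{2.5}$$
*For almost every $i$, the function $s\mapsto u(i,s)$ is left-continuous and locally of bounded variation, and*
$$0\le u\le\frac{s}{(s-i)^2},\qquad d_s\big[(s-i)u\big]=v\,ds-\alpha_i(ds). \tag{2.6}$$
*The reflected statements hold for $v$.*

*Proof.* Fix $s$, and let $A_s(di)$ be the $i$-marginal of $(x-i)m$ restricted to $\{s'<s\}$. Multiply the first formula in (2.1) by $s-i$ and take the Stieltjes differential in $i$. Using (2.2) we get
$$-(s-i)\,d_ip=q\,di-A_s(di). \tag{2.7}$$
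By (M) the left-hand side is nonnegative. Hence $A_s(di)\le q\,di\le di$. Letting $s\to\infty$ and disintegrating gives the kernel $\alpha$. Now (2.7) reads $-d_ip=u\,di$, and $p(0-,s)=0$ by (2.1). This proves the first formula in (2.5), and the second follows by reflection.

In particular $q$ is continuous in $s$, so $u$ is left-continuous in $s$. For almost every $i$ we have $u(i,s)\ge0$ at all rational $s$, and therefore at all $s$. The rest of (2.6) follows from (2.2), (2.4) and (2.5). $\square$

**Proposition 1.** *If a signing of $m$ is attainable, then (M) holds and*
$$\int_x(s-x)\,m^+(di,dx,ds)\le u\,di\,ds,\qquad \int_x(x-i)\,m^-(di,dx,ds)\le v\,di\,ds. \tag{2.8}$$

*Proof.* Let $\tau$ attain the signing. The event $\{\tau<H_i\wedge H_s\}$ equals $\{I_\tau>i,\ S_\tau<s\}$. Optional stopping of $B-i$ at $\tau\wedge H_i\wedge H_s$ therefore gives
$$p(i,s)=\mathsf P(H_s\le\tau,\ I_{H_s}>i). \tag{2.9}$$
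This and its reflection prove (M). They also show that $u(\cdot,s)$ is the density of $I_{H_s}$ on $\{H_s\le\tau\}$.

Let $\varphi\ge0$ be bounded and Borel. Put $K_t=\varphi(I_t,S_t)$, and let $\gamma_t$ be the last zero of $S-B$ in $[0,t]$. The balayage formula ([11], Chapter VI, Section 4) gives
$$K_{\gamma_t}(S_t-B_t)=\int_0^tK_r\,dS_r-\int_0^tK_{\gamma_r}\,dB_r .$$
The left-hand side is nonnegative. Localisation, Fatou's lemma and the substitution $r=H_s$ yield
$$\mathsf E\big[K_{\gamma_\tau}(S_\tau-B_\tau)\big]\le\mathsf E\int_0^\tau K_r\,dS_r=\iint\varphi(i,s)\,u(i,s)\,di\,ds. \tag{2.10}$$
On $\{\sigma_\tau=+\}$ neither extreme changes between $\gamma_\tau$ and $\tau$, so that $K_{\gamma_\tau}=K_\tau$ there. This proves the first inequality in (2.8). $\square$

## 3. Extremal surfaces and the embedding

We now show that the conditions of Proposition 1 are sufficient, and we eliminate the signature from them.

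Let $m^\circ$ be the restriction of $m$ to $\{i<x<s\}$. Our second condition is

**(D)** the $(i,s)$-marginal of $m^\circ$ is absolutely continuous.

Under (D) we write $m^\circ=m_{i,s}(dx)\,di\,ds$. Let $M=M(i,s)$ be the total mass of $m_{i,s}$. Let $\chi=\chi_{i,s}:(0,M)\to(i,s)$ be its quantile function, the nondecreasing map that carries Lebesgue measure to $m_{i,s}$. We measure surfaces in this quantile scale, so that they can cut through atoms. Under (M) and (D) define, for almost all $(i,s)$,
$$f_*(i,s)=\min\Big\{t\in[0,M]\ \Big|\ \int_t^M(s-\chi(r))\,dr\le u(i,s)\Big\}, \tag{3.1}$$
$$g_*(i,s)=\max\Big\{t\in[0,M]\ \Big|\ \int_0^t(\chi(r)-i)\,dr\le v(i,s)\Big\}. \tag{3.2}$$
We denote the Green function of $(i,s)$ by
$$G_{i,s}(x,y)=\frac{(x\wedge y-i)(s-x\vee y)}{s-i}.$$

Our main result reads as follows.

**Theorem 1.** *Let $m$ be a probability measure on $E$.*

*(a) The law $m$ is attainable if and only if (M) and (D) hold and $f_*\le g_*$ almost everywhere. Under (M) and (D), the last condition holds if and only if, for almost all $(i,s)$ and all $y\in(i,s)$,*
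$$\ell(i,y,s):=\frac{(y-i)u(i,s)+(s-y)v(i,s)}{s-i}-\int G_{i,s}(x,y)\,m_{i,s}(dx)\ \ge\ 0. \tag{3.3}$$

*(b) A signing of $m$ is attainable if and only if (M) and (2.8) hold. It is then attained by the stopping time (3.8) below.*

*(c) Assume the conditions in (a), and let $h$ be a Borel surface with $f_*\le h\le g_*$. Give the sign $+$ to the mass on $\{x=s\}$ and to the quantiles of $m_{i,s}$ above $h(i,s)$, and give the sign $-$ to the rest. This signing is attainable.*

*Proof.* The first step reduces (a) and (c) to (b). Necessity in (b) is Proposition 1, and the remaining steps prove sufficiency.

(1) *The minimal and maximal surface.* Assume (M), and suppose that a signing satisfies (2.8). The weights $s-x$ and $x-i$ are positive on $\{i<x<s\}$, so (D) holds. Thus $m_{i,s}=m^+_{i,s}+m^-_{i,s}$, and (2.8) says that almost everywhere
$$\int(s-x)\,m^+_{i,s}(dx)\le u,\qquad \int(x-i)\,m^-_{i,s}(dx)\le v. \tag{3.4}$$
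Let $M^\pm$ be the mass of $m^\pm_{i,s}$. Among the submeasures of $m_{i,s}$ with mass $M^+$, the upper quantiles minimise the integral of $s-x$. Hence the first inequality gives $M^-\ge f_*$. Likewise the second gives $M^-\le g_*$. So
$$f_*\le M^-\le g_*. \tag{3.5}$$
Conversely, if $f_*\le h\le g_*$, then the signing in (c) satisfies (3.4) by (3.1) and (3.2).

To compare this with (3.3), note that
$$(s-i)\,G_{i,s}(x,y)=\min\{(y-i)(s-x),\ (s-y)(x-i)\}.$$
Bounding the minimum by its first term on $m^+_{i,s}$ and by its second term on $m^-_{i,s}$ shows that (3.4) implies (3.3). If instead $g_*<f_*$, choose $t$ strictly between them and put $y=\chi(t)$. Then
$$(s-i)\int G_{i,s}(x,y)\,m_{i,s}(dx)=(y-i)\int_t^M(s-\chi)+(s-y)\int_0^t(\chi-i)>(y-i)u+(s-y)v,$$
so (3.3) fails.

(2) *First-order equations.* From now on fix a signing that satisfies (M) and (2.8). Put
$$\kappa^+=\frac{u-\int(s-x)\,m^+_{i,s}(dx)}{s-i},\qquad \kappa^-=\frac{v-\int(x-i)\,m^-_{i,s}(dx)}{s-i}. \tag{3.6}$$
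By (3.4) and (2.6) we have $0\le\kappa^\pm\le(s-i)^{-2}$. We shall see that $\kappa^+$ is the density of passages from the maximum to the minimum, and $\kappa^-$ that of passages back.

By (2.3), the restriction of $m$ to $\{x=s\}$ has the form $di\,n_i(ds)$, and for almost every $i$,
$$\alpha_i(ds)=\Big(\int(x-i)\,m_{i,s}(dx)\Big)ds+(s-i)\,n_i(ds).$$
Insert this in (2.6), and use (3.6) together with $(x-i)+(s-x)=s-i$. For almost every $i$ we obtain
$$d_su=\kappa^-\,ds-\omega_i(ds),\qquad \omega_i(ds):=\kappa^+\,ds+M^+\,ds+n_i(ds). \tag{3.7}$$
The reflected equation holds for $v$ in the variable $i$.

By (3.7) the jumps of $u(i,\cdot)$ are downwards. Hence the set $O_i=\{s>0\mid u(i,s+)>0\}$ is open, and $u(i,\cdot)$ is bounded away from zero on its compact subsets. Put $N_i=(0,\infty)\setminus O_i$.

(3) *The stopping time.* Call a maximal time interval on which $I<B<S$ an *inner interval*, and a maximal time interval on which $\sigma$ is constant a *phase*. During a $+$ phase the minimum is constant. Given $B$, attach the following independent marks.

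- An inner interval that starts at the maximum, with $(I,S)=(i,s)$, receives a level $\mathbf g$ with
$$\mathsf P(\mathbf g\in dx)=\frac{(s-x)\,m^+_{i,s}(dx)}{u(i,s)}\qquad(i<x<s).$$
The total mass is at most one by (3.4). With the remaining probability, and whenever $u(i,s)=0$, we put $\mathbf g=-\infty$.
- A $+$ phase with $I=i$ receives a closed set $\Lambda\subset(0,\infty)$ made of three parts. The first is $N_i$. The second is a Poisson set in $O_i$, whose intensity is the nonatomic part of $n_i(ds)/u(i,s)$. The third contains each atom $s\in O_i$ of $n_i$, independently, with probability $n_i(\{s\})/u(i,s)$.
- By reflection, inner intervals that start at the minimum receive levels $\mathbf f$, and $-$ phases receive closed sets $\Lambda\subset(-\infty,0)$.

The choices made on Lebesgue null sets are irrelevant, because $I_{H_s}$ and $S_{H_i}$ have densities.

A time $t>0$ is *marked* in any of the following cases:

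- it lies in an inner interval started at the maximum, and $B_t\le\mathbf g$;
- it lies in an inner interval started at the minimum, and $B_t\ge\mathbf f$;
- $B_t\in\{I_t,S_t\}$, and $B_t$ belongs to the set $\Lambda$ of the current phase.

With $\rho_\varepsilon=H_{-\varepsilon}\wedge H_\varepsilon$ define
$$\tau=\inf\{t>0\mid t\text{ is marked}\},\qquad \tau_\varepsilon=\inf\{t\ge\rho_\varepsilon\mid t\text{ is marked}\}. \tag{3.8}$$
Given $B$, the probability that no time in $(0,t]$ is marked depends only on the path up to $t$. So these are randomised stopping times. We have yet to show that $0<\tau<\infty$.

(4) *A single phase.* Fix an $i$ for which (3.7) holds, and start a $+$ phase at $B=S=s_0$. Let $\zeta\ge s_0$ be the value of $S$ when the phase is ended, either by a marked time or by a passage to $i$.

By Itô's theorem ([11], Chapter XII), the excursions below the maximum form a Poisson point process indexed by the level $s$. Those of depth at least $d$ occur at rate $1/d$. So on $O_i$ the three ways of ending occur independently, at the following rates:

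- stopping at $B\in dx$, at rate $\mathsf P(\mathbf g\in dx)\,ds/(s-x)=m^+_{i,s}(dx)\,ds/u$;
- passage to $i$, at rate $\mathsf P(\mathbf g=-\infty)\,ds/(s-i)=\kappa^+\,ds/u$;
- stopping at the maximum, with hazard $n_i(ds)/u$.

The total hazard of $\zeta$ on $O_i$ is therefore $\Gamma(ds)=\omega_i(ds)/u(i,s)$, which is locally finite there. A phase that reaches a level in $N_i$ is stopped at that level.

Now fix $e\ge0$, with the convention $u(i,0)=0$, and start phases according to the measure
$$\nu(ds_0)=u(i,e)\,\delta_e(ds_0)+\kappa^-(i,s_0)\,ds_0\quad\text{on }[e,\infty).$$
We claim that
$$\tilde u(s):=\int_{[e,s)}\mathsf P_{s_0}(\zeta\ge s)\,\nu(ds_0)=u(i,s)\qquad(s>e). \tag{3.9}$$

Let $(s_1,s_2)$ be a component of $O_i\cap(e,\infty)$. On it both sides of (3.9) are left-continuous solutions of $dy=\kappa^-ds-y\,d\Gamma$. The atoms of $\Gamma$ are less than one, so the modulus of the difference is nonincreasing. The two right limits at $s_1$ agree. Indeed, if $s_1=e\in O_i$, both equal $u(i,e)(1-\Gamma(\{e\}))$. Otherwise $s_1\in N_i\cup\{0\}$ and both are zero. Hence (3.9) holds on $(s_1,s_2)$, and also at a finite $s_2$ by left-continuity.

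Any other $s>e$ is the limit of an increasing sequence of points $s'<s$ in $N_i$. Then $u(i,s)=\lim u(i,s'+)=0$, and $\tilde u(s)\le\nu((s',s))\to0$. This proves (3.9).

By (3.9) and (3.7), the mass of phases that end in $[e,s)$ equals
$$\nu([e,s))-u(i,s)=\omega_i([e,s)).$$
On $O_i$ this mass splits among the three ways of ending in proportion to their rates. On $N_i$ we have $u=0$ almost everywhere, so $\kappa^+=M^+=0$ almost everywhere by (3.4). Thus $\omega_i=n_i$ on $N_i$, and all phases that end there are stopped at the maximum.

Altogether, phases started according to $\nu$ produce on $[e,\infty)$ exactly the passages $\kappa^+ds$, the interior stops $m^+_{i,s}(dx)\,ds$, and the stops $n_i(ds)$ at the maximum.

(5) *Solutions started away from the singularity.* Fix $\varepsilon>0$, and put $W_\varepsilon=W(-\varepsilon,\varepsilon)$ and $D_\varepsilon=E\setminus W_\varepsilon$. Let $\mu_\varepsilon$ be the measure with density $u(i,\varepsilon)$ on the states $(i,\varepsilon,\varepsilon)$ for $-\varepsilon<i<0$, and with density $v(-\varepsilon,s)$ on the states $(-\varepsilon,-\varepsilon,s)$ for $0<s<\varepsilon$. The law of $(I,B,S)$ at $\rho_\varepsilon$ has densities $\varepsilon/(\varepsilon-i)^2$ and $\varepsilon/(s+\varepsilon)^2$ on these two sets. By (2.6) and its reflection, this law dominates $\mu_\varepsilon$.

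Let $\kappa$ be the measure with densities $\kappa^\pm$ on the passages in $D_\varepsilon$, each passage being identified with the state in which it ends. For a phase started in a given state, let $T$ be the sub-probability law of its passage, and let $R$ be that of its signed stopping state.

Apply step (4) with $e=\varepsilon$ for $i>-\varepsilon$ and with $e=0$ for $i<-\varepsilon$. Integrate over $i$ and add the reflected statement. We get
$$(\mu_\varepsilon+\kappa)T=\kappa,\qquad (\mu_\varepsilon+\kappa)R=m^\pm|_{D_\varepsilon}. \tag{3.10}$$
Iterating the first identity gives
$$\kappa=\sum_{k=1}^n\mu_\varepsilon T^k+\kappa T^n .$$

The last term tends to zero on each box $W=W(i,s)$. Indeed, a path that leaves $W$ does not return, so only starting states in $W$ contribute. The measure $\kappa$ is finite on $W$, since its densities are at most $\varepsilon^{-2}$. Each passage crosses a distance of at least $\varepsilon$, so a Brownian path makes only finitely many passages before it leaves $W$. Dominated convergence gives $\kappa T^n(W)\to0$.

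Hence $\mu_\varepsilon+\kappa=\sum_{k\ge0}\mu_\varepsilon T^k$, and (3.10) becomes
$$\sum_{k\ge0}\mu_\varepsilon T^kR=m^\pm|_{D_\varepsilon}.$$
By the strong Markov property, the left-hand side is the signed law at the first marked time for the process started from $\mu_\varepsilon$. We conclude that
$$\mathsf P\big((I,B,S)_{\tau_\varepsilon}\in\cdot\,,\ \sigma_{\tau_\varepsilon}=\pm,\ \tau_\varepsilon<\infty\big)\ \ge\ m^\pm(\,\cdot\cap D_\varepsilon). \tag{3.11}$$

(6) *The monotone limit.* As $\varepsilon\downarrow0$ we have $\tau_\varepsilon\downarrow\tau$ and $m(W_\varepsilon)\downarrow0$. By (3.11), $\mathsf P(\tau_\varepsilon<\infty)\ge1-m(W_\varepsilon)$, so $\tau$ is finite. Again by (3.11), the signed law at $\tau_\varepsilon$ converges to $m^\pm$ in total variation.

The paths of $(I,B,S)$ are continuous, so (1.1) holds. Since $m$ does not charge the origin, it follows that $\tau>0$. Finally $\tau_\varepsilon=\tau$ on $\{\rho_\varepsilon<\tau\}$, and the probability of this event tends to one. So the signed law at $\tau$ is $m^\pm$, and the proof is complete. $\square$

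We close the section with some consequences.

**Remark 1.** Uniform integrability can be read off from $m$, by the criterion of [1]. A martingale that attains $m$ is uniformly integrable if and only if
$$\int|x|\,dm<\infty\qquad\text{and}\qquad n\,m\big(s\vee(-i)\ge n\big)\to0 .$$
These conditions give $B_{\tau\wedge\rho_n}\to B_\tau$ in $L^1$. Conversely, uniform integrability gives $n\mathsf P(\rho_n\le\tau)\le\mathsf E[|B_\tau|;\rho_n\le\tau]\to0$. So Theorem 1 also characterises the triples of uniformly integrable continuous martingales.

**Remark 2.** The two surfaces measure what the record reveals about the order of the extremes. If $m$ is attainable, then by (3.5) every martingale that attains it satisfies
$$m(x=s)+\iint(M-g_*)\,di\,ds\ \le\ \mathsf P(\sigma_\tau=+)\ \le\ m(x=s)+\iint(M-f_*)\,di\,ds .$$
Both bounds are attained, by taking $h=g_*$ and $h=f_*$ in Theorem 1(c).

**Remark 3.** The functions $p$ and $q$ depend only on the law of the extremes and on the conditional mean $\bar x(i,s)$ of the terminal value. If we move the conditional law of $x$ to $\{i,s\}$ and keep its mean, then $m^\circ=0$ and only (M) remains. Hence a law of $(I_\tau,S_\tau)$ occurs if and only if (M) holds for some Borel function $\bar x(i,s)\in[i,s]$. It can then be obtained by stopping only at the extremes.

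**Remark 4.** The function $\ell$ in (3.3) is an occupation density. If $\tau$ attains $m$ and $\varphi\ge0$ is bounded and Borel with bounded support, then
$$\mathsf E\int_0^\tau\varphi(I_t,B_t,S_t)\,dt=2\iiint\varphi\,\ell\,di\,dy\,ds. \tag{3.12}$$
To see this, extend the integral on the left to the end of the inner interval that contains $\tau$, if there is one. An excursion from the maximum, killed at $i$, has occupation density $2(y-i)/(s-i)$ under Itô's measure. The compensation formula, the equality in (2.10) and their reflections then give the first term of $\ell$. By the strong Markov property, the part added after $\tau$ gives the second.

This extends Theorem 1 to several dates. Rost's theorem [13] states the following for a Feller process with potential kernel $U$ and probability measures $\mu$ and $\nu$, with $\mu U$ $\sigma$-finite: $\nu$ can be reached from $\mu$ by a randomised stopping time if and only if $\nu U\le\mu U$. For the process $(I,B,S)$ and an attainable $m$, formula (3.12) gives $\delta_0U=2\ell+mU$, and all three terms are finite on bounded sets. Consequently, attainable laws $m_1,\dots,m_n$ occur at stopping times $\tau_1\le\dots\le\tau_n$ if and only if
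$$\ell_1\le\dots\le\ell_n\quad\text{almost everywhere}.$$
A direct computation of $mU$ would offer another, nonconstructive, approach to the existence statement in Theorem 1(a).

## 4. Examples

We illustrate the theorem by a law for which the surfaces coincide, a law for which they are in the wrong order, and a family of singular laws.

**Example 1.** Consider the stopping time
$$\tau=\inf\{t\ge0\mid I_t+1\le B_t\le S_t-1\},$$
which gives equality in the inequality $\mathsf E(S_\tau-I_\tau)\le\sqrt{3\,\mathsf E\tau}$ of [5] (see also [9], Example 2). No stopping occurs until the range reaches $2$. If this happens at the maximum, then $I$ has density $(2+i)/4$ on $(-2,0)$, and $S$ grows by a further standard exponential amount. So for $s-i>2$,
$$u=\frac{(2+i)^+}{4}\,e^{-(s-i-2)},\qquad v=\frac{(2-s)^+}{4}\,e^{-(s-i-2)},\qquad m_{i,s}=v\,\delta_{i+1}+u\,\delta_{s-1}. \tag{4.1}$$
From (3.1) and (3.2) we find $f_*=g_*=v$. Where the fluxes are positive, the levels in step (3) are $\mathbf g=s-1$ and $\mathbf f=i+1$ with probability one. Thus the construction recovers the original rule from its law.

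**Example 2.** Replace $m_{i,s}$ in (4.1) by a single atom of the same mass, placed at its barycentre $\bar x$. This preserves the law of the extremes and the conditional mean of the terminal value. So (M) and (D) still hold, and so do Rogers' condition (1.2) and its reflection.

The new law is nevertheless not attainable. For the law (4.1) we have $\ell(i,y,s)=0$ whenever $i+1\le y\le s-1$. On the triangle where $s-i>2$, $i>-2$ and $s<2$, both atoms have positive mass. There the concave function $x\mapsto G_{i,s}(x,\bar x)$ has its kink strictly between them. Merging the atoms therefore strictly increases the integral in (3.3) at $y=\bar x$, and (3.3) fails on a set of positive area.

**Example 3.** We ask which laws $S_\tau$ can have if $I_\tau=-S_\tau<0$ almost surely. Write $\bar F(a)=\mathsf P(S_\tau\ge a)$. The answer is that such a stopping time exists if and only if
$$a\mapsto\sqrt a\,\bar F(a)\quad\text{is nondecreasing on }(0,\infty). \tag{4.2}$$

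Suppose first that it exists. The line $i=-s$ has zero area, so (D) forces $B_\tau=\pm S_\tau$. By (2.3), $S_\tau$ has densities $\lambda_\pm$ on these two events, and $\alpha_{-a}=2a\lambda_+(a)\delta_a$. Letting $s\downarrow a$ in the inequality $u(-a,s)\ge0$ gives $q(-a,a)\ge2a\lambda_+(a)$ for almost every $a$. Adding the reflected inequality and using (2.2), we get $\bar F\ge-2a\bar F'$. This is (4.2).

Conversely, assume (4.2), which makes $\bar F$ locally Lipschitz. Give the two signs of $B_\tau=\pm S_\tau$ equal probability. Then $m^\circ=0$ and
$$p(-a,s)=\frac{a\,\bar F(a\wedge s)}{a+s}.$$
This is clearly nondecreasing in $a$ for $a\ge s$. For $a<s$ its logarithmic derivative in $a$ is at least $1/a-1/(a+s)-1/(2a)>0$. So (M) holds by symmetry, and Theorem 1 applies.

In particular, a continuous local martingale whose maximum and minimum are almost surely opposite and nonzero has $\mathsf E\sqrt S=\infty$. The exponent $1/2$ cannot be lowered, as $\bar F(a)=1\wedge a^{-1/2}$ shows.
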